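\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}

\title[A Pl\"ucker formula in higher dimension]{A Pl\"ucker Formula in Higher Dimension\\ and Quantized Stability Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a curve, the Wronskian divisor controls all vanishing orders of a linear
system. We extend this to every dimension, every linear system and every
divisorial valuation, with the canonical class replaced by the relative
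canonical classes of a tower of fibrations. As a consequence, the finite-level
stability threshold at a general point is always computed by a weighted blowup
of a fibre. For Fano manifolds we obtain a criterion for $\delta_m\geq1$ in
terms of one anticanonical divisor, and a partial converse to the theorem that
$K$-semistability implies slope semistability of the tangent bundle. The proof
chooses weights on vector fields that make the Wronskian tensor semistable in
the sense of invariant theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$ with $(-K_X)$-slope
semistable tangent bundle. Lyu and Zhang \cite{LZ} proved that
\begin{equation}\label{eq:LZ}
 h^0(X,-mK_X)\leq h^0(\mathbb P^n,-mK_{\mathbb P^n})\qquad(m\geq1).
\end{equation}
This quantizes Fujita's volume bound \cite{Fujita}, because $K$-semistability
implies slope semistability by work of Tian and Li \cite{Tian,Li}. Zhang
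\cite{Zhang} had earlier derived \eqref{eq:LZ} from the finite-level condition
$\delta_m(X)\geq1$. As noted in \cite{LZ}, the jet argument sees only the order
of vanishing at a general point, while $\delta_m$ involves all valuations.
Here we show how jets at a general point bound all valuations.

Let $X$ now be any smooth complex projective variety of dimension $n$, let $L$
be a line bundle, and let $W\subseteq H^0(X,L)$ have dimension $N\geq2$. For a
divisorial valuation $v$ with log discrepancy $A_X(v)$, and for $p\in X$, put
\[
 S_W(v)=\frac1N\max_{\text{bases }(s_i)\text{ of }W}\ \sum_{i=1}^Nv(s_i),
 \qquad
 \delta_p(W)=\inf_v\frac{A_X(v)}{S_W(v)},
\]
where the infimum is over those $v$ whose centre contains $p$. For
$W=H^0(X,mL)$ write $S_m=S_W/m$ and $\delta_{m,p}=m\delta_p(W)$, so that
$\delta_m=\inf_p\delta_{m,p}$. When $L$ is big, $\delta_p(L)$ is defined in the
same way from $S=\lim S_m$. See \cite{FO,BJ,AZ}.

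If $X$ is a curve, let $R$ be the divisor of the Wronskian of $W$ divided by
$N$, and let $c=(N-1)/2$. The Pl\"ucker formula says that
\begin{equation}\label{eq:curve}
 R\sim_{\mathbb Q}L+cK_X,\qquad S_W(v)=cA_X(v)+v(R).
\end{equation}
In higher dimension the classical Wronskian defines a divisor when $W$ maps
isomorphically onto a full space of jets at a general point. Otherwise it is a
tensor, whose zero locus need not be a divisor; compare \cite{Piene}.

Our main result extends \eqref{eq:curve} with no hypothesis on $X$ or $W$. For
a foliation $F$ we write $K_F=-c_1(F)$ and denote by $A_F(v)$ its log
discrepancy, recalled in Section~\ref{sec:plucker}. Thus $A_{T_X}=A_X$ and
$A_0=0$. A foliation is \emph{algebraically integrable} if it is the relative
tangent sheaf of a dominant rational map.

\begin{theorem}\label{thm:main}
There exist algebraically integrable foliations
\[
 T_X=F_0\supsetneq F_1\supsetneq\cdots\supsetneq F_k=0,
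\]
rational numbers $c_1>\cdots>c_k\geq0$, and an effective $\mathbb Q$-divisor
\begin{equation}\label{eq:class}
 R\sim_{\mathbb Q}L+\sum_{j=1}^kc_j\,(K_{F_{j-1}}-K_{F_j})
\end{equation}
such that every divisorial valuation $v$ satisfies
\begin{equation}\label{eq:main}
 S_W(v)\leq\sum_{j=1}^kc_j\bigl(A_{F_{j-1}}(v)-A_{F_j}(v)\bigr)+v(R).
\end{equation}
Moreover, $\delta_p(W)=1/c_1$ for general $p\in X$.
\end{theorem}

The last assertion says that \eqref{eq:main} is sharp at a general point. The
valuations that attain it can be taken to be of the simplest kind. By a
\emph{weighted blowup} of a subvariety $Z$, smooth at $p$, we mean a monomial
valuation with positive integer weights in regular functions $y_1,\dots,y_r$
that cut out $Z$ near $p$ and have independent differentials.

\begin{theorem}\label{thm:generic}
For all $p$ in a dense open subset of $X$ the following hold.
\begin{enumerate}
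\item The threshold $\delta_p(W)$ is attained by a weighted blowup of the leaf
of $F_1$ through $p$. The centre of every valuation attaining it contains this
leaf. In particular, $F_1$ is determined by $W$.
\item The threshold $\delta_p(W)$ is the infimum of $A_X/S_W$ over the weighted
blowups of the point $p$.
\end{enumerate}
If $L$ is big and $p$ is very general, then $\delta_p(L)$ is the infimum of
$A_X/S$ over the weighted blowups of $p$.
\end{theorem}

For Fano manifolds, this shows that finite-level instability has only two
sources: a fibration, or the singularities of one anticanonical divisor.

\begin{theorem}\label{thm:fano}
Let $X$ be a Fano manifold of dimension $n$. In \textup{(1)} and \textup{(2)},
fix $m$ with $h^0(X,-mK_X)\geq2$ and let $p$ be general.
\begin{enumerate}
\item Suppose that $\delta_{m,p}$ is attained by a valuation with centre $p$.
Then $b:=1/\delta_{m,p}\leq1$, and there is an effective
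$D\sim_{\mathbb Q}-K_X$ with
\[
 S_m(v)\leq b\,A_X(v)+(1-b)\,v(D)
\]
for all divisorial $v$. In particular, $\delta_m(X)\geq1$ if $b=1$ or if
$(X,D)$ is log canonical.
\item If $\delta_{m,p}<1$, then $\delta_{m,p}$ is attained by a weighted blowup
of the fibre through $p$ of a rational map $X\dashrightarrow Y$, where
$0<\dim Y<n$ and the general fibre is uniruled.
\item Suppose that $T_X$ is $(-K_X)$-slope semistable. For very general $p$,
the number $\delta=\min\{1,\delta_p(-K_X)\}$ satisfies
\begin{equation}\label{eq:converse}
 (-K_X)^n\leq(n+1)^n\,\delta^{-1}e^{1-1/\delta}.
\end{equation}
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:converse} refines the volume bound of \cite{LZ}. It is also
a partial converse to the Tian--Li theorem: slope semistability bounds the
stability threshold at a very general point from below, in terms of the ratio
$(-K_X)^n/(n+1)^n$ alone. The alternative in (2) cannot be excluded, even for
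K\"ahler--Einstein manifolds; see Example~\ref{ex:NP}.

We do not settle the conjecture that $(-K_X)^n\leq(n+1)^n$ for every Fano
manifold of Picard number one. Nor do we obtain general bounds on the
singularities of $D$, so (1) is a sufficient condition only.

Let us place these results among earlier work. The jet filtrations in
\cite{LZ,DS,BY} turn slope or vanishing conditions on tensors into bounds on
sections or volumes. The Abban--Zhuang method \cite{AZ} bounds $\delta_p$ from
below after a flag has been chosen; Theorem~\ref{thm:generic} describes the
optimal valuations at a general point, in any dimension. Differentiating in the
parameter direction, and obtaining a fibration from this, goes back to the
study of Seshadri constants by Ein--K\"uchle--Lazarsfeld \cite{EKL} and
Hwang--Keum \cite{HK}.

The proof runs as follows. Give weights $w_1,\dots,w_n$ to a frame of rational
vector fields, and filter the derivatives of $W$ by total weight. Let $\sigma$
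be the average jump of this filtration. Equal weights give the filtration of
\cite{LZ}. We instead maximize
\[
 \sigma-\varepsilon\sum_i(w_i\log w_i-w_i)
\]
over all frames and weights. At a maximum, the weighted Wronskian tensor is
semistable for the character $\varepsilon\log w$. A semi-invariant polynomial
then converts the tensor into a divisor. As $\varepsilon\to0$, the character
can only jump where the ratio of two consecutive weights tends to infinity, and
such a gap forces algebraic integrability. The use of Kempf's theorem
\cite{Kempf} over a function field follows Ramanan--Ramanathan \cite{RR}.
Weighted words in vector fields, and the coordinates in
Lemma~\ref{lem:realize}, are standard in sub-Riemannian geometry
\cite{Bellaiche}.

Section~\ref{sec:plucker} proves Theorems~\ref{thm:main} and~\ref{thm:generic}.
Section~\ref{sec:fano} treats Fano manifolds.

\section{A Wronskian divisor from weighted jets}\label{sec:plucker}

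Put $K=\mathbb C(X)$ and $T=\operatorname{Der}_{\mathbb C}K$. We identify a
$K$-subspace $F\subseteq T$ with the corresponding saturated subsheaf of $T_X$.
Let $K^F$ be the field of functions killed by $F$, and let
$\overline F\supseteq F$ be the space of derivations that kill $K^F$. Then $F$
is an algebraically integrable foliation exactly when $F=\overline F$.

For a divisorial valuation $v$ with valuation ring $\mathcal O_v$, put
\[
 \Lambda_v=\{\xi\in T: v(\xi f)\geq v(f)\text{ for all }f\in K\}.
\]
Suppose that $v$ is a multiple of $\ord_E$, where $E=\{t_1=0\}$ in local
coordinates on a smooth model. Then $\Lambda_v$ is the free
$\mathcal O_v$-module with basis
$t_1\partial_{t_1},\partial_{t_2},\dots,\partial_{t_n}$. For any subspace
$F\subseteq T$ define
\[
 A_F(v)=v(\xi_1\wedge\cdots\wedge\xi_r),
\]
where $\xi_1,\dots,\xi_r$ is an $\mathcal O_v$-basis of $\Lambda_v\cap F$ and the
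wedge is viewed as a rational section of the line bundle $\det F$ on $X$. For
$F=T$ this is $A_X(v)$.

Fix a nonzero rational section of $L$, so that $W\subseteq K$, and fix a basis
$s_1,\dots,s_N$ of $W$. Put $e=(s_1,\dots,s_N)\in K^N$. Derivations act on $K^N$
entry by entry.

\begin{lemma}\label{lem:descent}
A $K$-subspace $M\subseteq K^N$ that is stable under $F$ is stable under
$\overline F$. If $M$ contains $e$ and is stable under $T$, then $M=K^N$.
\end{lemma}

\begin{proof}
Take the basis of $M$ in reduced row echelon form. Applying $\xi\in F$ to one of
its rows gives an element of $M$ that vanishes in all pivot columns, hence is
zero. So the rows have entries in $K^F$, which proves the first claim. If $F=T$,
the entries are constants. Then $M$ is cut out by linear equations over
$\mathbb C$, and $e$ satisfies no nontrivial such equation.
\end{proof}

A \emph{weighted frame} $(\partial,w)$ consists of a $K$-basis
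$\partial_1,\dots,\partial_n$ of $T$ and a vector $w\in\mathbb R_{\geq0}^n$. Put
$|w|=\sum w_i$. For a word $I=(i_1,\dots,i_l)$, possibly empty, write
$\partial_I=\partial_{i_1}\cdots\partial_{i_l}$ and
$w(I)=w_{i_1}+\cdots+w_{i_l}$. Define
\[
 T_a=\operatorname{span}_K\{\partial_i:w_i\leq a\},\qquad
 M_a=\operatorname{span}_K\{\partial_Ie:w(I)\leq a\}.
\]
By the Leibniz rule, $M_\bullet$ is the smallest increasing filtration with
$e\in M_0$ and $T_aM_b\subseteq M_{a+b}$. So it depends only on $T_\bullet$. It
exhausts $K^N$ by Lemma~\ref{lem:descent}. Put
\[
 \sigma(\partial,w)=\frac1N\sum_aa\dim_K(M_a/M_{<a}).
\]

For an $N$-tuple of words $\mathbf I=(I_1,\dots,I_N)$ set
\[
 \theta_\partial(\mathbf I)=\det(\partial_{I_1}e,\dots,\partial_{I_N}e)\in K.
\]
Let $\beta(\mathbf I)\in\mathbb Q_{\geq0}^n$ be the vector whose $i$-th entry is
the number of occurrences of the letter $i$ in $\mathbf I$, divided by $N$. Let
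$\Omega$ be the finite set of tuples all of whose words have length less than
$N$, and put
\[
 B(\partial)=\{\beta(\mathbf I):\mathbf I\in\Omega,\ \theta_\partial(\mathbf I)\neq0\}.
\]
Only finitely many sets $B(\partial)$ occur as the frame varies.

\begin{lemma}\label{lem:words}
Let $(\partial,w)$ be a weighted frame.
\begin{enumerate}
\item For any tuple $\mathbf I$ with
$\langle w,\beta(\mathbf I)\rangle<\sigma(\partial,w)$, one has
$\theta_\partial(\mathbf I)=0$.
\item There is $\mathbf I\in\Omega$ such that, for every $a$, the vectors
$\partial_{I_j}e$ with $w(I_j)\leq a$ form a basis of $M_a$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:sigma}
 \sigma(\partial,w)=\min_{\beta\in B(\partial)}\langle w,\beta\rangle.
\end{equation}
\end{lemma}

\begin{proof}
If $\theta_\partial(\mathbf I)\neq0$, then for every $a$ at most $\dim M_a$ of
the words $I_j$ have weight $\leq a$. Hence
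$\sum_jw(I_j)\geq N\sigma(\partial,w)$, which gives (1).

For (2), order the words by weight, then by length, then lexicographically.
This is a well-ordering. It satisfies $I<iI$, and $J<I$ implies $iJ<iI$. Call
$I$ \emph{standard} if $\partial_Ie$ is not a $K$-linear combination of the
$\partial_Je$ with $J<I$. The standard words of weight $\leq a$ give a basis of
$M_a$, so there are exactly $N$ standard words. If
$\partial_Ie=\sum_{J<I}f_J\partial_Je$, then
\[
 \partial_{iI}e=\sum_{J<I}\bigl((\partial_if_J)\,\partial_Je+f_J\,\partial_{iJ}e\bigr),
\]
so $iI$ is not standard. Thus every final segment of a standard word is
standard, and standard words have length less than $N$.
\end{proof}

Weighted frames give lower bounds for $S_W$.

\begin{lemma}\label{lem:realize}
Let $(\partial,w)$ be a weighted frame with $0\neq w\in\mathbb Z_{\geq0}^n$.
Assume that $T_0$ is algebraically integrable; it may be zero. There is a dense
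open set $U\subseteq X$, depending only on $\partial$ and $T_0$, such that for
each $p\in U$ some weighted blowup $v$ of the leaf of $T_0$ through $p$
satisfies
\[
 A_X(v)=|w|,\qquad S_W(v)\geq\sigma(\partial,w).
\]
\end{lemma}

\begin{proof}
Number the frame so that $\partial_1,\dots,\partial_h$ span $T_0$. Choose $U$
with the following properties. The fixed section trivializes $L$ on $U$, the
frame is a basis of $T_U$, and no nonzero $\theta_\partial(\mathbf I)$ with
$\mathbf I\in\Omega$ has a zero on $U$. Finally, $T_0$ is the relative tangent
bundle of a smooth morphism $\pi:U\to Y$.

Let $p\in U$ and take $\mathbf I$ as in Lemma~\ref{lem:words}(2). Choose a basis
$s'_1,\dots,s'_N$ of $W$ with $(\partial_{I_j}s'_l)(p)=\delta_{jl}$. For any word
$J$, the vector $\partial_Je$ is a combination of the $\partial_{I_j}e$ with
$w(I_j)\leq w(J)$. Its coefficients are regular at $p$ by Cramer's rule. Hence
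\begin{equation}\label{eq:vanish}
 (\partial_Js'_l)(p)=0\qquad\text{whenever }w(J)<w(I_l).
\end{equation}

The local flows define analytic coordinates at $p$ by
\[
 \Phi(z)=\exp(z_1\partial_1)\circ\cdots\circ\exp(z_n\partial_n)(p).
\]
They satisfy
$\partial_z^\alpha(f\circ\Phi)(0)=(\partial_n^{\alpha_n}\cdots\partial_1^{\alpha_1}f)(p)$.
By \eqref{eq:vanish}, every monomial in the Taylor series of $s'_l$ has weight at
least $w(I_l)$.

The first $h$ flows preserve the fibres of $\pi$. So $z_{h+1},\dots,z_n$ are
pulled back from analytic coordinates on $Y$ at $\pi(p)$. Choose algebraic
functions $y_{h+1},\dots,y_n$ on $Y$ that agree with them to order greater than
$\max w_i$. For every $a$, the monomials of weight $\geq a$ in the $y_i$ and in
the $z_i$ then generate the same ideal of the analytic local ring. Let $v$ be
the monomial valuation with $v(y_i)=w_i$. It has $A_X(v)=|w|$, and faithful
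flatness of the analytic local ring gives $v(s'_l)\geq w(I_l)$. Summing over $l$
finishes the proof.
\end{proof}

We turn to upper bounds. Let $(\partial,w)$ have positive weights. Call a frame
$\partial'$ \emph{adapted} if $(\partial',w)$ defines the same filtration
$T_\bullet$. Put
\[
 P(\partial,w)=\bigcap_{\partial'\text{ adapted}}
 \conv\{\beta\in B(\partial'):\langle w,\beta\rangle=\sigma(\partial,w)\}.
\]
All the polytopes on the right have vertices in the finite set $\beta(\Omega)$.
So $P(\partial,w)$ is a rational polytope, possibly empty, and only finitely
many such polytopes occur.

\begin{lemma}\label{lem:divisor}
Let $(\partial,w)$ have positive weights, and let
$\chi\in P(\partial,w)\cap\mathbb Q^n$. Assume that $\chi_i=\chi(w_i)$ depends
only on $w_i$. Then there is an effective $\mathbb Q$-divisor
\[
 R\sim_{\mathbb Q}L+\sum_a\chi(a)\,(K_{T_a}-K_{T_{<a}})
\]
such that every divisorial valuation $v$ satisfies
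\[
 S_W(v)\leq\sum_a\chi(a)\bigl(A_{T_a}(v)-A_{T_{<a}}(v)\bigr)+v(R).
\]
Here $a$ runs over the distinct values of the $w_i$.
\end{lemma}

\begin{proof}
Let $\Omega_w\subseteq\Omega$ consist of the tuples with
$\langle w,\beta(\mathbf I)\rangle=\sigma(\partial,w)$, and let
$V=\mathbb Q^{\Omega_w}$. We regard $\theta_\partial$ as a vector in
$V\otimes K$. The group $G=\prod_a\mathrm{GL}_{r_a}$, where
$r_a=\dim T_a/T_{<a}$, acts on $V$ by acting on each letter. Thus $V$ is a sum of
tensor products of standard representations, and the diagonal torus acts on the
$\mathbf I$-th coordinate with weight $N\beta(\mathbf I)$.

Let $\partial'_i=\sum_jg_{ij}\partial_j$ be an adapted frame. Then $g_{ij}=0$ for
$w_j>w_i$. Let $\bar g\in G(K)$ be the block diagonal part of $g$. Expanding
$\partial'_Ie$ gives the terms prescribed by the action of $\bar g$, together
with terms in which a letter is dropped or replaced by one of smaller weight.
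Since all $w_i>0$, the latter words have weight less than $w(I)$. By
Lemma~\ref{lem:words}(1) they contribute nothing to the determinants. Hence
\begin{equation}\label{eq:transform}
 \theta_{\partial'}=\bar g\cdot\theta_\partial.
\end{equation}
For the same reason, replacing $e$ by $fe$ with $f\in K^*$ multiplies
$\theta_\partial$ by $f^N$.

Choose $q\geq1$ with $qN\chi$ integral, let
$\eta=\prod_a\det_a^{\,qN\chi(a)}$, and consider the $K$-point
$\theta_\partial^{\otimes q}$ of the representation
$V^{\otimes q}\otimes\eta^{-1}$. By \eqref{eq:transform} and the definition of
$P(\partial,w)$, the origin lies in the convex hull of the torus weights of
every $G(K)$-translate of this point. Every one-parameter subgroup defined over
$K$ is $G(K)$-conjugate to a diagonal one. So no such subgroup drives the point
to zero.

Kempf's theorem \cite[Corollary~4.3]{Kempf} states that, over a perfect field,
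if the orbit closure of a rational vector contains zero, then some rational
one-parameter subgroup drives the vector to zero. Therefore some homogeneous
invariant of positive degree is nonzero at our point. Invariants commute with
extension of the ground field, so we may take it to be defined over
$\mathbb Q$. We obtain a homogeneous polynomial $\Pi$ on $V$ of some degree
$d>0$, with rational coefficients, such that
\[
 \Pi(\theta_\partial)\neq0,\qquad
 \Pi(g\cdot\theta)=\prod_a(\det g_a)^{dN\chi(a)}\,\Pi(\theta).
\]

Let $\ell$ be the rational section trivializing $L$. The transformation rules
above show that
\[
 \rho=\Pi(\theta_\partial)\,\ell^{\otimes dN}\otimes
 \bigotimes_a\Bigl(\bigwedge_{w_i=a}\partial_i\Bigr)^{\otimes(-dN\chi(a))}
\]
is independent of $\ell$ and of the adapted frame. It is a nonzero rational
section of the line bundle
\[
 L^{\otimes dN}\otimes\bigotimes_a
 \bigl(\det T_a\otimes(\det T_{<a})^{-1}\bigr)^{\otimes(-dN\chi(a))}.
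\]
Put $R=\operatorname{div}(\rho)/(dN)$. It has the stated class.

Over a discrete valuation ring, every lattice in $T$ has an adapted basis. At
the generic point of a prime divisor of $X$, use such a basis of the regular
vector fields and a local generator of $L$. All entries of $\theta_\partial$
are then regular, so $\rho$ is regular. Thus $R$ is effective.

Finally, given $v$, use an adapted basis $\partial'$ of $\Lambda_v$ and a
generator of $L$ at the centre of $v$. Changing the basis of $W$ only multiplies
$\theta_{\partial'}$ by a nonzero constant, so we may assume
$\sum v(s_i)=NS_W(v)$. Since $v(\partial'_Is_i)\geq v(s_i)$, every entry of
$\theta_{\partial'}$ has valuation at least $NS_W(v)$. Therefore
\[
 S_W(v)\leq\frac{v(\Pi(\theta_{\partial'}))}{dN}
 =v(R)+\sum_a\chi(a)\bigl(A_{T_a}(v)-A_{T_{<a}}(v)\bigr).\qedhere
\]
\end{proof}

It remains to find suitable weights. For $\varepsilon>0$ put
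\[
 \Psi_\varepsilon(\partial,w)=\sigma(\partial,w)-\varepsilon\sum_{i=1}^n(w_i\log w_i-w_i).
\]

\begin{lemma}\label{lem:optimal}
The function $\Psi_\varepsilon$ attains its maximum on the set of weighted
frames. Let $(\partial,w)$ be a maximizer, numbered so that
$w_1\leq\cdots\leq w_n$. Then:
\begin{enumerate}
\item $w_1\geq1$, and
$\varepsilon(\log w_1,\dots,\log w_n)\in P(\partial,w)$;
\item if $w_{i+1}>Nw_i$, then $\partial_1,\dots,\partial_i$ span an algebraically
integrable foliation.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, only finitely many functions
$\Psi_\varepsilon(\partial,\cdot)$ occur. Each is continuous on
$\mathbb R_{\geq0}^n$ and tends to $-\infty$ at infinity, so the maximum is
attained. The function $t\log t-t$ is strictly decreasing on $[0,1]$ and
strictly increasing on $[1,\infty)$. As $\sigma$ is nondecreasing in each
weight, we get $w_1\geq1$.

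For an adapted frame $\partial'$ we have
$\sigma(\partial',w)=\sigma(\partial,w)$. So $w$ also maximizes the concave
function $\Psi_\varepsilon(\partial',\cdot)$. The superdifferential of a minimum
of linear forms is the convex hull of the forms attaining the minimum. Hence
$\varepsilon\log w$ lies in each polytope in the definition of $P(\partial,w)$.
This proves (1).

For (2), put $a=w_i$ and $F=T_a$. Start from $M_b$ and repeatedly adjoin
derivatives along $F$. After fewer than $N$ steps this gives an $F$-stable
subspace, which lies in $M_{b+Na}$. By Lemma~\ref{lem:descent},
\[
 \overline F\,M_b\subseteq M_{b+Na}\qquad\text{for all }b.
\]
Suppose that $\xi\in\overline F\setminus F$, and let $j>i$ be the largest index
occurring in the expansion of $\xi$ in the frame. Replace $\partial_j$ by $\xi$
and $w_j$ by $Na$. The new weighted frame $(\partial',w')$ satisfies
$\partial'_lM_b\subseteq M_{b+w'_l}$ for all $l$ and $b$. Its filtration of $K^N$
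is therefore contained in $M_\bullet$, so
$\sigma(\partial',w')\geq\sigma(\partial,w)$. Since $1\leq Na<w_j$, the value of
$\Psi_\varepsilon$ has strictly increased. This contradiction proves
$F=\overline F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:generic}]
Choose maximizers $(\partial^\varepsilon,w^\varepsilon)$ as in
Lemma~\ref{lem:optimal}, and put $\chi^\varepsilon=\varepsilon\log w^\varepsilon$.
Pass to a sequence $\varepsilon\to0$ along which the following are constant: the
polytope $P=P(\partial^\varepsilon,w^\varepsilon)$, the set
$B=B(\partial^\varepsilon)$, and the subset $B_0\subseteq B$ on which
$\langle w^\varepsilon,\cdot\rangle$ is minimal. Since $P$ is compact, we may
also assume $\chi^\varepsilon\to\chi\in P$. Then
$0\leq\chi_1\leq\cdots\leq\chi_n$, and
\begin{equation}\label{eq:gap}
 \chi_i<\chi_{i+1}\quad\Longrightarrow\quad
 \frac{w^\varepsilon_{i+1}}{w^\varepsilon_i}
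 =\exp\frac{\chi^\varepsilon_{i+1}-\chi^\varepsilon_i}{\varepsilon}\longrightarrow\infty.
\end{equation}
Call a maximal set of indices on which $\chi$ is constant a \emph{block}.

We claim that $\chi$ is rational. The vectors of $P$ that are constant on blocks
form a rational polytope $P'$. For $\chi'\in P'$ we have
$\langle w^\varepsilon,\chi'-\chi\rangle=0$ along the whole sequence. If
$\chi'\neq\chi$, then by \eqref{eq:gap} the last block on which they differ
dominates this sum, which is impossible. So $P'=\{\chi\}$, proving the claim.

Let $c_1>\cdots>c_k$ be the distinct entries of $\chi$. Fix $\varepsilon$ in the
sequence so small that all the ratios in \eqref{eq:gap} exceed $N$, and write
$\partial=\partial^\varepsilon$. Put $F_0=T$ and
\[
 F_j=\operatorname{span}_K\{\partial_i:\chi_i<c_j\}\qquad(1\leq j\leq k).
\]
These are algebraically integrable by Lemma~\ref{lem:optimal}(2). Equal weights
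belong to the same block, so Lemma~\ref{lem:divisor} applies to $\chi$. Its sums
telescope within each block and give \eqref{eq:class} and \eqref{eq:main}. Since
$N\geq2$, the set $B$ does not contain zero, and so $c_1>0$.

Now let $p\notin\operatorname{Supp}R$ be a point near which all the $F_j$ are
subbundles, and let the centre of $v$ contain $p$. If $z_i$ are local
coordinates at $p$ and $\xi\in\Lambda_v$, then $v(\xi z_i)\geq v(z_i)\geq0$.
Hence $\Lambda_v\subseteq T_{X,p}\otimes\mathcal O_v$. Comparing the induced
lattices in $F_{j-1}/F_j$ gives
\begin{equation}\label{eq:positive}
 A_{F_{j-1}}(v)-A_{F_j}(v)\geq0.
\end{equation}
These numbers add up to $A_X(v)$. So \eqref{eq:main} yields
\begin{equation}\label{eq:upper}
 S_W(v)\leq c_1A_X(v).
\end{equation}
Equality forces $A_{F_1}(v)=0$. In that case the sections of $F_1$ regular at $p$
lie in $\Lambda_v$, so they preserve the ideal of the centre of $v$. The centre
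therefore contains the leaf of $F_1$ through $p$.

To see that \eqref{eq:upper} is sharp, consider the rational polyhedral cone
\[
 C=\bigl\{u:0\leq u_1\leq\cdots\leq u_n,\ \
 \langle u,\beta\rangle\leq\langle u,\beta'\rangle
 \text{ for all }\beta\in B_0,\ \beta'\in B\bigr\}.
\]
It contains every $w^\varepsilon$ in the sequence. Since $\chi\in\conv B_0$, we
have $\sigma(\partial,u)=\langle u,\chi\rangle$ for $u\in C$. Let $h=\rk F_1$. If
$h>0$, the ratio $u_{h+1}/u_h$ is unbounded on $C$ by \eqref{eq:gap}. Hence one
of the finitely many integral generators $u$ of $C$ has $u_h=0<u_{h+1}$. If
$h=0$, take an integral generator with $u_1>0$. In both cases the weight zero
subspace of $(\partial,u)$ is $F_1$, and
\[
 \sigma(\partial,u)=c_1|u|.
\]
For general $p$, Lemma~\ref{lem:realize} gives a weighted blowup of the leaf of
$F_1$ through $p$ that attains equality in \eqref{eq:upper}. This completes the
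proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:generic}(1). For (2),
apply Lemma~\ref{lem:realize} to the positive weights $lu+(1,\dots,1)$ and let
$l\to\infty$; the open set in that lemma does not depend on $l$.

Finally, let $L$ be big, and let $p$ be such that (2) holds for $H^0(X,mL)$ for
all large $m$. Let $\gamma$ be the supremum of $S/A_X$ over weighted blowups of
$p$. By \cite[Corollaries~2.10 and~3.6]{BJ}, $S_m(v)\to S(v)$ for each $v$, and
for every $\tau>0$ there is $m_0$ such that $S_m(v)\leq(1+\tau)S(v)$ for all
$m\geq m_0$ and all $v$. Thus (2) gives $1/\delta_{m,p}\leq(1+\tau)\gamma$ for
large $m$. Letting $m\to\infty$ and $\tau\to0$, we find
$S(v)\leq\gamma A_X(v)$ whenever the centre of $v$ contains $p$. Hence
$\delta_p(L)=1/\gamma$.
\end{proof}

\section{Stability thresholds of Fano manifolds}\label{sec:fano}

Let $X$ be a Fano manifold and $H=-K_X$. Apply Theorem~\ref{thm:main} to
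$W=H^0(X,mH)$, and put $b_j=c_j/m$, $b_{k+1}=0$ and $r_j=\rk(F_{j-1}/F_j)$. Then
$b_1=1/\delta_{m,p}$ for general $p$. Summation by parts turns \eqref{eq:class}
into
\begin{equation}\label{eq:fanoclass}
 \begin{aligned}
 \frac Rm&\sim_{\mathbb Q}(1-b_1)H+\sum_{j=1}^{k-1}(b_j-b_{j+1})\,c_1(F_j)\\
 &\sim_{\mathbb Q}H-\sum_{j=1}^{k}(b_j-b_{j+1})\,c_1(T_X/F_j).
 \end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
In case (1), Theorem~\ref{thm:generic}(1) gives $F_1=0$, so $k=1$. The effective
divisor $R/m$ is then $\mathbb Q$-linearly equivalent to $(1-b)H$. Thus
$b\leq1$. If $b<1$, take $D=R/(m(1-b))$. If $b=1$, then $R=0$ and any $D$ will
do. The required inequality is \eqref{eq:main} divided by $m$. If $(X,D)$ is log
canonical, then $v(D)\leq A_X(v)$, and hence $S_m(v)\leq A_X(v)$ for all $v$.

In case (2) we have $b_1>1$. Intersecting the first line of
\eqref{eq:fanoclass} with $H^{n-1}$ shows that $k\geq2$ and that some $F_j$ with
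$1\leq j<k$ has positive slope. Its maximal destabilizing subsheaf $E$ is
semistable of positive slope. It is closed under the Lie bracket, because
$2\mu(E)>\mu_{\max}(F_j/E)$. A foliation of positive minimal slope has algebraic,
rationally connected general leaves \cite{BM}, \cite[Theorem~1.1]{CP}. As
$E\subseteq F_1$, the general leaf of $F_1$ is uniruled. Now apply
Theorem~\ref{thm:generic}(1).

For (3), semistability gives
\[
 c_1(T_X/F_j)\cdot H^{n-1}\geq\frac{\rk(T_X/F_j)}{n}H^n.
\]
The second line of \eqref{eq:fanoclass} therefore implies
\begin{equation}\label{eq:trace}
 \sum_jr_jb_j=\sum_j(b_j-b_{j+1})\rk(T_X/F_j)\leq n.
\end{equation}
Let $a^{(m)}\in\mathbb R_{\geq0}^n$ list the $b_j$ in increasing order, with
multiplicities $r_j$. By \eqref{eq:trace}, a subsequence converges to a vector
$a$ with $\sum a_i\leq n$. At a very general point $p$, inequality
\eqref{eq:upper} gives $S_m(v)\leq a^{(m)}_nA_X(v)$ for all large $m$, whenever
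the centre of $v$ contains $p$. Hence $a_n\geq1/\delta_p(H)$.

For each $m$, choose local coordinates at $p$ in which every $F_j$ is spanned by
the first $\rk F_j$ coordinate vector fields. This is possible since the $F_j$
come from a tower of maps that are smooth at $p$. Fix
$w\in\mathbb Z_{>0}^n$, and let $v_m$ be the weighted blowup of $p$ with weights
$w$ in these coordinates. The fields $z_i\partial_{z_i}$ form a basis of
$\Lambda_{v_m}$, so \eqref{eq:main} reads
\[
 S_m(v_m)\leq\langle w,a^{(m)}\rangle.
\]
We compare this with Fujita's counting estimate \cite{Fujita}. The condition
$v_m(s)\geq mt$ imposes at most $(mt)^n/(n!\prod w_i)+O(m^{n-1})$ linear
conditions on $s$, whatever the coordinates. Put
$t_0=(H^n\prod w_i)^{1/n}$. Since $h^0(X,mH)\sim H^nm^n/n!$, we obtain
\[
 \langle w,a\rangle\geq\int_0^{t_0}\Bigl(1-\frac{t^n}{t_0^n}\Bigr)dt
 =\frac n{n+1}\Bigl(H^n\prod_iw_i\Bigr)^{1/n}.
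\]
By homogeneity and continuity this holds for all $w\in\mathbb R_{>0}^n$. It
forces $a_i>0$ for every $i$, and the choice $w_i=1/a_i$ gives
\[
 \frac{H^n}{(n+1)^n}\leq\prod_ia_i\leq\prod_ia_ie^{1-a_i}\leq a_ne^{1-a_n}.
\]
Here we used $\sum a_i\leq n$ and $te^{1-t}\leq1$. If $\delta=1$, the last term
is at most $1$. If $\delta<1$, then $a_n\geq1/\delta>1$, and $te^{1-t}$ is
decreasing for $t\geq1$. This proves \eqref{eq:converse}.
\end{proof}

Taking $v=\ord_p$ in \eqref{eq:main} and using \eqref{eq:trace} gives
$S_m(\ord_p)\leq n$ at a general point. This is the estimate from which
\eqref{eq:LZ} is deduced in \cite{LZ}. The next example shows that
$S_m\leq A_X$ can fail for other valuations through a general point, at every
level.

\begin{example}\label{ex:NP}
Let $X=\mathbb P(\mathcal O\oplus\mathcal O(1,1,1,-2))$ over
$(\mathbb P^1)^3\times\mathbb P^3$. This is the toric Fano sevenfold of
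Nill--Paffenholz \cite{NP}, whose asymptotic Chow instability was found by
Ono--Sano--Yotsutani \cite{OSY}. One has
\[
 H^0(X,-mK_X)=\bigoplus_{|j|\leq m}H^0\bigl(\mathcal O(2m+j,\,2m+j,\,2m+j,\,4m-2j)\bigr).
\]
The slice of the anticanonical polytope at height $t\in[-1,1]$ has barycentre
linear in $t$ and volume proportional to $(4-t^2)^3$. So the polytope has
barycentre zero, and $X$ is K\"ahler--Einstein by \cite{WZ}.

Put $q=2m+1$. The $j$-th summand has dimension
\[
 d_j=\tfrac13(q+j)^3\bigl(4(q-j)^3-(q-j)\bigr),
\]
and cancelling the terms that are odd in $j$ gives
\[
 \sum_jjd_j=-\frac{2q}{3}\sum_jj^2(q^2-j^2)<0.
\]
Let $Z$ be the preimage of any plane in $\mathbb P^3$. The monomials of degree
$l$ on $\mathbb P^3$ vanish along a coordinate plane to average order $l/4$.
Therefore
\[
 S_m(\ord_Z)=1-\frac{\sum_jjd_j}{2m\sum_jd_j}>1=A_X(\ord_Z).
\]
Thus $\delta_{m,p}<1$ for every $m\geq1$ and every $p\in X$.
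\end{example}

\begin{remark}
Theorem~\ref{thm:generic} holds on any normal projective variety, by passing to
a resolution $\pi:X'\to X$. Theorem~\ref{thm:fano}(1) likewise holds for a
$\mathbb Q$-Fano variety when $mK_X$ is Cartier. Indeed, in that case $k=1$ on
$X'$. If $R'$ is the divisor obtained there, then $R=\pi_*R'$ is effective and
$R\sim_{\mathbb Q}(c_1-m)K_X$. The divisor $R'-\pi^*R-c_1K_{X'/X}$ is exceptional
and $\mathbb Q$-linearly trivial, hence zero. Consequently
$c_1A_{X'}(v)+v(R')=c_1A_X(v)+v(R)$, and the proof goes through unchanged.
\end{remark}

\end{document}
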